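\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wPhi}{\widetilde{\Phi}}

\begin{document}

\title[Interpolation of semi-group BMO-spaces]{Interpolation of semi-group BMO-spaces without Markov dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Caspers's interpolation theorem for semi-group BMO-spaces of $\sigma$-finite von Neumann algebras, with complete bounds of the same order. The proof uses neither martingales, nor Haagerup's reduction method, nor the tracial theorem of Junge and Mei. It also shows that the existence of a Markov dilation need not be assumed.
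\end{abstract}

\maketitle

\section{Introduction}

A function on $\bR^n$ has bounded mean oscillation if its variance over a cube is bounded independently of the cube. John and Nirenberg \cite{JN} showed that such a function is locally exponentially integrable. Fefferman and Stein \cite{FS} proved that BMO can take the place of $L_\infty$ in complex interpolation, so that $L_\infty \to \mathrm{BMO}$ estimates lead to $L_p$-estimates.

When no cubes are available one can average with a Markov semi-group $\cS = (\Phi_t)_{t \geq 0}$ and consider
\[
\sup_{t \geq 0} \Vert \Phi_t(\vert f \vert^2) - \vert \Phi_t(f) \vert^2 \Vert_\infty^{\frac12}.
\]
For measure spaces, BMO-spaces of this kind go back to \cite{SV}, \cite{Var}. For tracial von Neumann algebras they were developed by Mei \cite{Mei} and by Junge and Mei \cite{JM}. The interpolation theorem \cite[Theorem 5.2]{JM} is proved by passing to a Markov dilation and applying the theory of non-commutative martingale BMO-spaces, see \cite{Mus}, \cite{JP}. For the semi-norm above the dilation is required to have almost uniformly (a.u.) continuous path.

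Caspers \cite[Theorem 3.15]{Cas} extended this result to a von Neumann algebra $\cM$ with a normal faithful state. He showed that if $\cS$ is modular and KMS-symmetric, and has a reversed Markov dilation with a.u.\ continuous path, then
\begin{equation}\label{Eqn=Main}
[\bmo^\circ_{\cS}(\cM), L_p^\circ(\cM)]_{1/q} \approx_{pq} L_{pq}^\circ(\cM), \qquad 1 \leq p < \infty, \quad 1 < q < \infty.
\end{equation}
Here $\approx_{pq}$ denotes a complete isomorphism with bounds at most an absolute constant times $pq$. His proof transports the dilation, the BMO-spaces and the interpolation structure through Haagerup's reduction method \cite{HJX} and then applies \cite{JM}. Caspers and Vos \cite{CV} follow the same route for a different BMO-norm.

The aim of this paper is to prove \eqref{Eqn=Main} directly. We obtain it in Theorem \ref{Thm=Main} for every modular KMS-symmetric Markov semi-group, with no assumption on dilations or paths. The proof has two parts.

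In Section \ref{Sect=JN} we work with a trace $\tau$. Differentiating one explicit function along the semi-group gives, for positive $u$,
\begin{equation}\label{Eqn=CubicIntro}
\tau(u^3) \leq 3 \tau(\Phi_t(u) u^2) + \tfrac92 \Vert u \Vert_{\bmo} \, \tau(u^2).
\end{equation}
If $b$ is self-adjoint and $\Phi_t(b) \to 0$, then \eqref{Eqn=CubicIntro} applied to a smooth cut-off of $b$ yields the singular value estimate $\mu_s(b) \leq \mu_{9s}(b) + K \Vert b \Vert_{\bmo}$.

In Section \ref{Sect=Interpolation} we use this estimate in the crossed product of $\cM$ by its modular group. There an element of $L_r(\cM)$ has singular values exactly $s^{-1/r} \Vert x \Vert_r$. A bound for the difference of two singular values is therefore a bound for the norm, with a constant of order $r$. The Poisson formula for the strip supplies the decomposition of $x$ to which the estimate is applied.

Several of the ideas have well-known sources. The expression of the BMO-norm through a Stinespring projection is taken from \cite[Proposition 2.1]{JM}, and Rieffel \cite{Rie} used such commutators to study standard deviations. The identity \eqref{Eqn=Increment} is a finite-time form of \cite[Lemma 1.1]{JM}, and \eqref{Eqn=Energy} is modelled on the energy inequality for bounded potentials \cite[Chapter VI]{DM}. Cut-offs are used as in the theory of Sobolev inequalities \cite{BCLS}, and the resulting estimate is an analogue of the rearrangement inequality of Bennett, DeVore and Sharpley \cite{BDS}. We pass from $p = 2$ to $p < 2$ by a bootstrap in the manner of Wolff \cite{Wol}. For a recent use of integration along quantum Markov semi-groups, in the context of Poincar\'e inequalities, see \cite{GJXZ}.

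\section{Preliminaries and notation}

Throughout, $\cM$ is a von Neumann algebra with a normal faithful state $\varphi$ and modular group $\sigma$. We recall the standard facts that are used, none of which concerns BMO.

\subsection{General notation}
Let $S = \{ z : 0 \leq \mathrm{Re}\, z \leq 1 \}$. For a compatible couple $(X_0, X_1)$, let $\cF(X_0, X_1)$ be the usual space of analytic functions on $S$ and let $[X_0, X_1]_\theta$ be the space of their values at $\theta$. By \cite[Lemma 4.2.3]{BL} the functions
\begin{equation}\label{Eqn=Dense}
z \mapsto e^{\delta z^2 + \lambda z} x, \qquad \delta > 0, \ \lambda \in \bR, \ x \in X_0 \cap X_1,
\end{equation}
span a dense subspace of $\cF(X_0, X_1)$.

Let $\cN$ be a von Neumann algebra with a normal semi-finite faithful trace $\tau$. The singular values of a $\tau$-measurable operator $x$ are
\[
\mu_s(x) = \min \{ \lambda \geq 0 : \tau(1_{(\lambda, \infty)}(\vert x \vert)) \leq s \}, \qquad s > 0.
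\]
They satisfy $\mu_{s+t}(x+y) \leq \mu_s(x) + \mu_t(y)$ and $\mu_s(axb) \leq \Vert a \Vert \mu_s(x) \Vert b \Vert$, see \cite[Section 2]{FK}. The duality between $L_1 + L_\infty$ and $L_1 \cap L_\infty$ \cite{DDP} gives, for $x \in \cN$,
\begin{equation}\label{Eqn=KyFan}
\mu_1(x) \leq \int_0^1 \mu_s(x) \, ds = \sup \{ \vert \tau(ax) \vert : a \in \cN, \ \Vert a \Vert \leq 1, \ \tau(\vert a \vert) \leq 1 \}.
\end{equation}
So this integral is a $\sigma$-weakly lower semi-continuous norm on $\cN$, and it is invariant under taking adjoints.

\subsection{$L_p$-spaces and the crossed product}
We use Haagerup's $L_p$-spaces. See \cite{Terp1} for their construction and for their identification with the Connes--Hilsum spaces used in \cite{Cas}. Let
\[
\cR = \cM \rtimes_\sigma \bR \subseteq \cM \,\overline{\otimes}\, B(L_2(\bR)).
\]
It is generated by a copy of $\cM$, in which $x$ is the function $s \mapsto \sigma_{-s}(x)$, and by the translations. We write the translations as $D^{is}$ with $D$ positive and non-singular. The dual action $\widehat\sigma$ fixes $\cM$ and satisfies $\widehat\sigma_s(D) = e^{-s} D$. The canonical trace $\tau$ of $\cR$ is determined by $\tau(D \,\cdot\,) = \varphi( \int_{\bR} \widehat\sigma_s(\,\cdot\,) \, ds)$. Evaluating at $x D^{-1} f(D)$ gives
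\begin{equation}\label{Eqn=Trace}
\tau(x f(D)) = \varphi(x) \int_0^\infty f(s) \frac{ds}{s^2}
\end{equation}
for $x \in \cM$ and every bounded Borel function $f$ that vanishes near $0$.

For $1 \leq p < \infty$ the space $L_p(\cM)$ consists of the $\tau$-measurable $x$ with $\widehat\sigma_s(x) = e^{-s/p} x$ for all $s$. By \cite[Lemma 4.8]{FK},
\begin{equation}\label{Eqn=Homogeneous}
\mu_s(x) = s^{-\frac1p} \Vert x \Vert_p, \qquad x \in L_p(\cM), \ s > 0.
\end{equation}
We have $D \in L_1(\cM)$ and $\varphi = \tr(D \,\cdot\,)$, where $\tr$ is Haagerup's functional on $L_1(\cM)$. The vector $\Omega = D^{1/2} \in L_2(\cM)$ is cyclic and separating for $\cM$.

For $x \in \cM$ put
\[
\Vert x \Vert_{p, \varphi} = \Vert D^{\frac{1}{2p}} x D^{\frac{1}{2p}} \Vert_p.
\]
H\"older's inequality gives $\Vert x \Vert_{1, \varphi} \leq \Vert x \Omega \Vert$. For the purpose of interpolation we regard $L_p(\cM)$ as the completion of $\cM$ in the norm $\Vert \cdot \Vert_{p,\varphi}$, so that $L_\infty(\cM) = \cM \subseteq L_p(\cM) \subseteq L_1(\cM)$. This is the compatible scale of \cite{Cas}. By \cite{Kos}, \cite{Terp2} and reiteration we have isometrically
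\begin{equation}\label{Eqn=Kosaki}
[L_{p_0}(\cM), L_{p_1}(\cM)]_\theta = L_r(\cM), \qquad \frac1r = \frac{1-\theta}{p_0} + \frac{\theta}{p_1},
\end{equation}
for $1 \leq p_0, p_1 \leq \infty$ and $0 < \theta < 1$.

\subsection{Semi-groups}

\begin{dfn}
A \emph{Markov semi-group} on $\cM$ is a semi-group $\cS = (\Phi_t)_{t \geq 0}$ of normal unital completely positive (ucp) maps that preserve $\varphi$, such that $\Phi_t(x) \to x$ strongly as $t \searrow 0$. It is \emph{modular} if each $\Phi_t$ commutes with $\sigma$. It is \emph{KMS-symmetric} if
\[
\tr(D^{\frac12} \Phi_t(x)^\ast D^{\frac12} y) = \tr(D^{\frac12} x^\ast D^{\frac12} \Phi_t(y)), \qquad x, y \in \cM, \ t \geq 0.
\]
\end{dfn}

From now on $\cS$ has both properties. Replacing an analytic $y$ by $\sigma_{i/2}(y)$ we find $\varphi(\Phi_t(x)^\ast y) = \varphi(x^\ast \Phi_t(y))$. Hence
\begin{equation}\label{Eqn=GNS}
x \Omega \mapsto \Phi_t(x) \Omega
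\end{equation}
defines a strongly continuous semi-group of self-adjoint contractions on $L_2(\cM)$. The maps $\Phi_t$ also extend to contractions of each $L_p(\cM)$, see \cite[Theorem 5.1]{HJX}. Let $L_p^\circ(\cM)$ be the space of $x \in L_p(\cM)$ with $\Phi_t(x) \to 0$ in norm as $t \to \infty$. Let $\cM^\circ$ be the space of $x \in \cM$ with $\Phi_t(x) \to 0$ $\sigma$-weakly.

\begin{lem}\label{Lem=Limit}
As $t \to \infty$ the maps $\Phi_t$ converge pointwise to a contractive projection $E$, strongly on $\cM$ and in norm on $L_p(\cM)$, $1 \leq p < \infty$. In particular $\id - E$ is a projection of norm at most $2$ of $\cM$ onto $\cM^\circ$ and of $L_p(\cM)$ onto $L_p^\circ(\cM)$.
\end{lem}
\begin{proof}
Let $x \in \cM$. By the spectral theorem applied to \eqref{Eqn=GNS}, the vectors $\Phi_t(x) \Omega$ converge. Since $\Omega$ is separating, the bounded net $\Phi_t(x)$ converges strongly to some $E(x) \in \cM$. By normality $\Phi_t E = E$, so $E^2 = E$. For $y \in \cM$, \eqref{Eqn=Kosaki} gives $\Vert y \Vert_{p, \varphi} \leq \Vert y \Omega \Vert^{1/p} \Vert y \Vert^{1 - 1/p}$. Thus $\Phi_t(x) \to E(x)$ in $L_p(\cM)$, and the rest follows by density.
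\end{proof}

\subsection{The BMO-semi-norm}
Let $(T_t)_{t \geq 0}$ be a family of normal ucp maps on a von Neumann algebra $\cN$. For $x \in \cN$ set $V_t(x) = T_t(x^\ast x) - T_t(x)^\ast T_t(x) \geq 0$ and
\[
\Vert x \Vert_{\bmo} = \sup_{t \geq 0} \max \left( \Vert V_t(x) \Vert, \Vert V_t(x^\ast) \Vert \right)^{\frac12} \leq \Vert x \Vert.
\]
The family will be clear from the context. Take normal Stinespring dilations $T_t = W_t^\ast \pi_t(\,\cdot\,) W_t$ with $W_t$ isometric, and let $P_t = W_t W_t^\ast$. Then $V_t(x) = \vert (1 - P_t) \pi_t(x) W_t \vert^2$. So $\Vert V_t(x) \Vert^{1/2}$ and $\Vert V_t(x^\ast) \Vert^{1/2}$ are the norms of the two off-diagonal corners of $\pi_t(x)$ with respect to $P_t$, and
\begin{equation}\label{Eqn=Commutator}
\Vert x \Vert_{\bmo} = \sup_{t \geq 0} \Vert [P_t, \pi_t(x)] \Vert.
\end{equation}
In particular $\Vert \cdot \Vert_{\bmo}$ is a $\sigma$-weakly lower semi-continuous semi-norm that vanishes on scalars.

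\begin{lem}\label{Lem=Calculus}
\begin{enumerate}
\item If $a$ lies in a $\ast$-subalgebra that is fixed pointwise by every $T_t$, then $\Vert a x a \Vert_{\bmo} \leq \Vert a \Vert^2 \Vert x \Vert_{\bmo}$ for all $x \in \cN$.
\item If $\psi' \in C_c^\infty(\bR)$, then $\Vert \psi(x) \Vert_{\bmo} \leq c_\psi \Vert x \Vert_{\bmo}$ for all self-adjoint $x \in \cN$, where $c_\psi$ depends only on $\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $\Vert a \Vert_{\bmo} = 0$, so $\pi_t(a)$ commutes with $P_t$ and \eqref{Eqn=Commutator} applies. For (2) write $\psi'(s) = \int k(\xi) e^{i \xi s} d\xi$ with $k \in L_1(\bR)$. Then
\[
\psi(x) = \psi(0) + \int_{\bR} k(\xi) \frac{e^{i \xi x} - 1}{i \xi} \, d\xi.
\]
For self-adjoint $y$ we have $[P_t, e^{i \xi y}] = i \int_0^\xi e^{isy} [P_t, y] e^{i(\xi - s)y} ds$. Hence $\Vert e^{i \xi x} \Vert_{\bmo} \leq \vert \xi \vert \Vert x \Vert_{\bmo}$, and we may take $c_\psi = \Vert k \Vert_1$.
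\end{proof}

\section{A John--Nirenberg inequality for semi-finite von Neumann algebras}\label{Sect=JN}

In this section $\cN$ has a normal semi-finite faithful trace $\tau$, and $\Vert \cdot \Vert_2$ and $\langle \cdot, \cdot \rangle$ refer to $L_2(\cN, \tau)$. We let $(T_t)_{t \geq 0}$ be a \emph{$\tau$-symmetric semi-group}. By this we mean a semi-group of normal ucp maps that preserve $\tau$ and induce a strongly continuous semi-group $e^{-tA}$ of self-adjoint contractions on $L_2(\cN, \tau)$. By the spectral theorem,
\[
Q(\xi) := \lim_{h \searrow 0} \frac1h \langle \xi - T_h \xi, \xi \rangle
\]
equals $\Vert A^{1/2} \xi \Vert_2^2$ on the domain of $A^{1/2}$ and is infinite elsewhere.

\subsection{A cubic inequality}

\begin{prop}\label{Prop=Cubic}
For positive $u \in \cN \cap L_2(\cN, \tau)$ and $t > 0$ we have
\[
\tau(u^3) \leq 3 \tau(T_t(u) u^2) + \tfrac92 \Vert u \Vert_{\bmo} \, \tau(u^2).
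\]
\end{prop}
\begin{proof}
By homogeneity it suffices to assume $\Vert u \Vert_{\bmo} \leq 1$ and to prove the inequality with $1$ in place of $\Vert u \Vert_{\bmo}$. Set
\[
u_t = T_t(u), \qquad w_t = T_t(u^2), \qquad v_t = w_t - u_t^2,
\]
so that $v_0 = 0$ and $0 \leq v_t \leq 1$. The maps $t \mapsto u_t$ and $t \mapsto w_t$ are $L_2$-continuous on $[0, \infty)$ and $L_2$-differentiable on $(0, \infty)$, with derivatives $-Au_t$ and $-Aw_t$. Being bounded in $\cN$, the map $t \mapsto u_t$ is also strongly continuous. So $u_t^2$ and $v_t$ have the same $L_2$-regularity, and $(u_t^2)' = u_t u_t' + u_t' u_t$.

We first estimate $Q(v_t)$. For $t, h > 0$ the Kadison--Schwarz inequality gives
\begin{equation}\label{Eqn=Increment}
v_{t+h} - T_h(v_t) = T_h(u_t^2) - T_h(u_t)^2 \geq 0,
\end{equation}
and this operator has trace $\Vert u_t \Vert_2^2 - \Vert u_{t+h} \Vert_2^2$. Pairing it with $v_t \leq 1$ we obtain
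\[
\langle v_{t+h} - v_t, v_t \rangle + \langle v_t - T_h(v_t), v_t \rangle \leq \Vert u_t \Vert_2^2 - \Vert u_{t+h} \Vert_2^2.
\]
Divide by $h$ and let $h \searrow 0$. It follows that $v_t$ is in the domain of $A^{1/2}$ and that
\begin{equation}\label{Eqn=Energy}
Q(v_t) \leq - \frac{d}{dt} \left( \Vert u_t \Vert_2^2 + \tfrac12 \Vert v_t \Vert_2^2 \right).
\end{equation}

Now let $B(t) = \frac12 \tau(u_t w_t) - \frac13 \tau(u_t^3)$. Since $A$ is self-adjoint and $\tau$ is a trace,
\[
- B'(t) = \langle A u_t, w_t \rangle - \langle A u_t, u_t^2 \rangle = \langle A u_t, v_t \rangle \leq \tfrac12 Q(u_t) + \tfrac12 Q(v_t).
\]
We have $Q(u_t) = - \frac12 \frac{d}{dt} \Vert u_t \Vert_2^2$. Together with \eqref{Eqn=Energy} this shows that
\[
t \mapsto B(t) - \tfrac34 \Vert u_t \Vert_2^2 - \tfrac14 \Vert v_t \Vert_2^2
\]
is non-decreasing on $[0, \infty)$. Its value at $0$ is $\frac16 \tau(u^3) - \frac34 \tau(u^2)$. Its value at $t/2$ is at most $\frac12 \tau(u_{t/2} w_{t/2}) = \frac12 \tau(T_t(u) u^2)$. Multiplying by $6$ finishes the proof.
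\end{proof}

\subsection{Singular values}

\begin{prop}\label{Prop=JN}
There is an absolute constant $K$ such that for every self-adjoint $b \in \cN$ with $T_t(b) \to 0$ strongly as $t \to \infty$ we have
\[
\mu_s(b) \leq \mu_{9s}(b) + K \Vert b \Vert_{\bmo}, \qquad s > 0.
\]
\end{prop}
\begin{proof}
Fix a smooth function $\psi: \bR \to [0,1]$ that equals $0$ on $(-\infty, 0]$ and $1$ on $[1, \infty)$. Choose $c \geq \max(1, c_\psi)$ such that $\psi(\xi) \leq c \xi^2$ for all $\xi$, and let $K = 108 c$. By homogeneity it suffices to show that $\mu_s(b) \leq \mu_{9s}(b) + K$ whenever $\Vert b \Vert_{\bmo} \leq 1$. Put $\lambda = \mu_{9s}(b)$ and
\[
u = \psi\Big( \frac{b - \lambda}{K} \Big) + \psi\Big( \frac{-b - \lambda}{K} \Big) = \psi\Big( \frac{\vert b \vert - \lambda}{K} \Big).
\]
Then $\tau(u^2) \leq \tau(1_{(\lambda, \infty)}(\vert b \vert)) \leq 9s$, and $\Vert u \Vert_{\bmo} \leq 2c/K$ by Lemma \ref{Lem=Calculus}. Moreover $u \leq c K^{-2} b^2$ and $T_t(b^2) \leq 1 + T_t(b)^2$, so that
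\[
\tau(T_t(u) u^2) \leq c K^{-2} \left( \tau(u^2) + \Vert T_t(b) u \Vert_2^2 \right).
\]
The last term tends to $0$ as $t \to \infty$. Proposition \ref{Prop=Cubic} therefore gives
\[
\tau(1_{(\lambda + K, \infty)}(\vert b \vert)) \leq \tau(u^3) \leq \Big( \frac{3c}{K^2} + \frac{9c}{K} \Big) \tau(u^2) \leq \frac{12 c}{K} \cdot 9s = s.
\]
This means that $\mu_s(b) \leq \lambda + K$.
\end{proof}

\section{Interpolation for $\sigma$-finite von Neumann algebras}\label{Sect=Interpolation}

We return to the modular KMS-symmetric Markov semi-group $\cS$ on $\cM$.

\subsection{The interpolation structure}
For $x \in \cM^\circ$ we have $\Phi_t(x) \Omega \to 0$ by Lemma \ref{Lem=Limit}, and so
\begin{equation}\label{Eqn=L2}
\Vert x \Vert_{1, \varphi}^2 \leq \Vert x \Omega \Vert^2 = \lim_{t \to \infty} \varphi(V_t(x)) \leq \Vert x \Vert_{\bmo}^2.
\end{equation}
Thus $\Vert \cdot \Vert_{\bmo}$ is a norm on $\cM^\circ$. As in \cite{Cas}, the completion is denoted by $\bmo^\circ_{\cS}(\cM)$. The next lemma shows that it forms a compatible couple with $L_p^\circ(\cM)$.

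\begin{lem}\label{Lem=Couple}
The inclusion of $\cM^\circ$ extends to an injective contraction $\bmo^\circ_{\cS}(\cM) \to L_1^\circ(\cM)$.
\end{lem}
\begin{proof}
By \eqref{Eqn=L2} only injectivity needs proof. Let $(x_n)$ be a $\bmo$-Cauchy sequence in $\cM^\circ$ with $\Vert x_n \Vert_{1, \varphi} \to 0$. By \eqref{Eqn=L2} the vectors $x_n \Omega$ converge to some $\xi \in L_2(\cM)$. Then $D^{1/2} \xi = 0$, so $\xi = 0$. For $t \geq 0$ and $y \in \cM'$ the semi-norm $\rho(x) = \langle V_t(x) y \Omega, y \Omega \rangle^{1/2}$ is bounded both by $\Vert y \Omega \Vert \Vert x \Vert_{\bmo}$ and by $\Vert y \Vert \Vert x \Omega \Vert$. Hence $\rho(x_n) \to 0$ and
\[
\rho(x_m) \leq \Vert y \Omega \Vert \limsup_n \Vert x_m - x_n \Vert_{\bmo}.
\]
As $\cM' \Omega$ is dense, $\Vert V_t(x_m) \Vert^{1/2} \leq \limsup_n \Vert x_m - x_n \Vert_{\bmo}$. The same holds for $x_m^\ast$. Therefore $\Vert x_m \Vert_{\bmo} \to 0$.
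\end{proof}

\subsection{Extension to the crossed product}
The following construction is standard, compare \cite[Theorem 4.1]{HJX}. We include the proof.

\begin{lem}\label{Lem=Extension}
There is a $\tau$-symmetric semi-group $(\wPhi_t)_{t \geq 0}$ on $\cR$ such that $\wPhi_t(a x b) = a \Phi_t(x) b$ for all $x \in \cM$ and all bounded Borel functions $a, b$ of $D$.
\end{lem}
\begin{proof}
The normal ucp map $\Phi_t \otimes \id$ is a bimodule map over $1 \otimes B(L_2(\bR))$. By modularity it acts as $\Phi_t$ on the copy of $\cM$ in $\cR$. The elements $x D^{is}$ span a $\sigma$-weakly dense subspace of $\cR$, so $\Phi_t \otimes \id$ restricts to a map $\wPhi_t$ of $\cR$ that satisfies the stated formula.

Let $e_n = 1_{(1/n, \infty)}(D)$. These projections have finite trace and increase to $1$. By \eqref{Eqn=Trace} the normal functionals $y \mapsto \tau(\wPhi_t(y) e_n)$ and $y \mapsto \tau(y e_n)$ agree on all $x D^{is}$, so they are equal. Hence $\wPhi_t$ preserves $\tau$, and by Kadison--Schwarz it is a contraction for the norm of $L_2(\cR, \tau)$.

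The closed span in $L_2(\cR, \tau)$ of the elements $x f(D)$ of \eqref{Eqn=Trace} contains each $e_n$ and is invariant under left multiplication by $\cM$ and by $D^{is}$. So it is the whole space. By \eqref{Eqn=Trace} the map $x f(D) \mapsto x \Omega \otimes f$ then extends to a unitary
\[
L_2(\cR, \tau) \to L_2(\cM) \otimes L_2((0, \infty), s^{-2} ds).
\]
It carries $\wPhi_t$ to the tensor product of \eqref{Eqn=GNS} with the identity. This gives self-adjointness and strong continuity.
\end{proof}

We equip $\cR$ with the BMO-semi-norm of $(\wPhi_t)_{t \geq 0}$. On $\cM$ it agrees with that of $\cS$.

\subsection{The interpolation theorem}
Call $F: S \to \cM^\circ$ \emph{elementary} if it is a finite sum $\sum_j f_j x_j$, where $x_j \in \cM^\circ$ and the $f_j$ are bounded continuous functions on $S$ that are analytic in its interior.

\begin{prop}\label{Prop=ThreeLines}
Let $1 \leq p < \infty$, $0 < \theta < 1$ and $r = p/\theta$. Let $F$ be elementary, and let $\alpha, \beta > 0$ satisfy $\Vert F(is) \Vert_{\bmo} \leq \alpha$ and $\Vert F(1 + is) \Vert_{p, \varphi} \leq \beta$ for all $s \in \bR$. Then, for an absolute constant $C$,
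\[
\Vert F(\theta) \Vert_{r, \varphi} \leq C r \, \alpha^{1 - \theta} \beta^\theta.
\]
\end{prop}
\begin{proof}
Replacing $F(z)$ by $\alpha^{z-1} \beta^{-z} F(z)$ we may assume that $\alpha = \beta = 1$. In the first two steps we also assume that $p \geq 2$.

\medskip

\noindent {\it Step 1: A decomposition in $\cR$.}
Let $e = 1_{(0,1]}(D)$, so that $\tau(1 - e) = 1$ by \eqref{Eqn=Trace}. For $z \in S$ set
\[
d_z = D^{\frac{z}{2p}} e, \qquad G(z) = d_z F(z) d_z.
\]
The $d_z$ are contractions. The function $G: S \to \cR$ is bounded, $\sigma$-weakly continuous, and analytic in the interior of $S$. Put $x = D^{\frac{1}{2r}} F(\theta) D^{\frac{1}{2r}} \in L_r(\cM)$. The Poisson formula for the strip gives
\[
e x e = G(\theta) = b + g, \qquad b = \int_{\bR} G(is) \, d\omega_0(s), \qquad g = \int_{\bR} G(1 + is) \, d\omega_1(s).
\]
Here the integrals are $\sigma$-weak, and $\omega_0, \omega_1$ are positive measures of mass at most $1$.

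By Lemma \ref{Lem=Calculus}(1) we have $\Vert G(is) \Vert_{\bmo} \leq 1$, and hence $\Vert b \Vert_{\bmo} \leq 1$. Further,
\[
\wPhi_t(b) = \int_{\bR} d_{is} \Phi_t(F(is)) d_{is} \, d\omega_0(s).
\]
By Lemma \ref{Lem=Limit} and dominated convergence this tends strongly to $0$ as $t \to \infty$. The same is true of $\wPhi_t(b^\ast)$.

On the other boundary line $G(1 + is) = d_{is} D^{\frac{1}{2p}} F(1 + is) D^{\frac{1}{2p}} d_{is}$. So \eqref{Eqn=Homogeneous} gives $\mu_t(G(1 + is)) \leq t^{-1/p}$, and by \eqref{Eqn=KyFan}
\[
\int_0^1 \mu_t(g) \, dt \leq \int_0^1 t^{-\frac1p} \, dt \leq 2.
\]

\medskip

\noindent {\it Step 2: Comparing two singular values.}
Let $x', b', g'$ be the real parts of $x, b, g$, or else their imaginary parts. Then $x' \in L_r(\cM)$, $e x' e = b' + g'$, $\Vert b' \Vert_{\bmo} \leq 1$ and $\mu_1(g') \leq 2$. In the sum
\[
x' = b' + g' + (1 - e) x' + e x' (1 - e)
\]
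the last two terms have $\mu_1 = 0$, because $\tau(1 - e) = 1$. Applying Proposition \ref{Prop=JN} to $b'$, and then using $b' = e x' e - g'$, we get
\[
\mu_4(x') \leq \mu_1(b') + 2 \leq \mu_9(b') + K + 2 \leq \mu_8(x') + K + 4.
\]
By \eqref{Eqn=Homogeneous} this says that $(4^{-1/r} - 8^{-1/r}) \Vert x' \Vert_r \leq K + 4$. As $r \geq 2$ we have
\[
4^{-\frac1r} - 8^{-\frac1r} = 4^{-\frac1r} (1 - 2^{-\frac1r}) \geq \frac12 \cdot \frac{1}{2r}.
\]
Adding the estimates for the real and imaginary parts gives $\Vert x \Vert_r \leq C_0 r$ with $C_0 = 8(K + 4)$. This proves the proposition for $p \geq 2$, with constant $C_0$.

\medskip

\noindent {\it Step 3: The case $1 \leq p < 2$.}
For $r \geq p$ let
\[
m(r) = \sup_{s \in \bR} \Vert F(p/r + is) \Vert_{r, \varphi}, \qquad M = \max(1, m(4)).
\]
These numbers are finite since $F$ is bounded in $\cM$. We have $m(p) \leq 1$, so \eqref{Eqn=Kosaki}, applied on the strip $p/4 \leq \mathrm{Re}\, z \leq 1$, gives $m(r) \leq M$ for $p \leq r \leq 4$. In particular $m(2) \leq M$. Now apply the case $p = 2$ to the functions $z \mapsto F(pz/2 + is)$, with $\alpha = 1$ and $\beta = M$. This yields
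\[
m(r) \leq C_0 r M^{\frac2r}, \qquad r > 2.
\]
For $r = 4$ we find $M \leq 4 C_0 M^{1/2}$, that is, $M \leq 16 C_0^2$. The two bounds for $m(r)$ now give $m(r) \leq 16 C_0^2 r$ for all $r \geq p$.
\end{proof}

It remains to specify the operator space structures. The space $L_p(\cM)$ has its usual structure, obtained by interpolating $\cM$ and $L_1(\cM) = \cM_\ast^{\mathrm{op}}$. The norm on $M_n(\bmo^\circ_{\cS}(\cM))$ is the BMO-norm of the semi-group $(\id_{M_n} \otimes \Phi_t)_{t \geq 0}$. This is an operator space structure by \eqref{Eqn=Commutator}.

\begin{thm}\label{Thm=Main}
Let $\cS$ be a modular KMS-symmetric Markov semi-group on a von Neumann algebra $\cM$ with a normal faithful state. For $1 \leq p < \infty$ and $1 < q < \infty$ the spaces
\[
X = [\bmo^\circ_{\cS}(\cM), L_p^\circ(\cM)]_{1/q} \qquad \text{and} \qquad L_{pq}^\circ(\cM)
\]
coincide. The identity map has completely bounded norm at most $2$ from $L_{pq}^\circ(\cM)$ to $X$. It has completely bounded norm at most $Cpq$ from $X$ to $L_{pq}^\circ(\cM)$, where $C$ is an absolute constant.
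\end{thm}
\begin{proof}
Put $\theta = 1/q$ and $r = pq$. By Lemma \ref{Lem=Limit} the map $\id - E$ has norm at most $2$ from $\cM$ to $\bmo^\circ_{\cS}(\cM)$ and from $L_p(\cM)$ to $L_p^\circ(\cM)$. By \eqref{Eqn=Kosaki} it maps $L_r(\cM)$ to $X$ with norm at most $2$, and it is the identity on $L_r^\circ(\cM)$. This gives one inclusion.

For the other, first apply Proposition \ref{Prop=ThreeLines} to constant functions, with $L_1$ as the second end-point. With \eqref{Eqn=L2} this gives $\Vert x \Vert_{p, \varphi} \leq Cp \Vert x \Vert_{\bmo}$ for $x \in \cM^\circ$. Hence the intersection of our couple is $\bmo^\circ_{\cS}(\cM)$, with an equivalent norm, and $\cM^\circ$ is dense in it. By \eqref{Eqn=Dense} every $F \in \cF(\bmo^\circ_{\cS}(\cM), L_p^\circ(\cM))$ is therefore a limit in $\cF$ of elementary functions $F_n$. By Proposition \ref{Prop=ThreeLines} the sequence $F_n(\theta)$ is Cauchy in $L_r^\circ(\cM)$, and it converges to $F(\theta)$ in $L_1(\cM)$. So $F(\theta) \in L_r^\circ(\cM)$ and $\Vert F(\theta) \Vert_r \leq C r \Vert F \Vert_{\cF}$. This proves the theorem at the level of Banach spaces.

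For the complete bounds we use two properties of Pisier's vector-valued Schatten classes \cite[Corollary 1.4 and Lemma 1.7]{Pis}. First,
\[
S_r^n([X_0, X_1]_\theta) = [M_n(X_0), S_p^n(X_1)]_\theta
\]
isometrically, for every compatible couple of operator spaces. Second, the completely bounded norm of a map is the supremum over $n$ of the norms of its amplifications between the $S_r^n$-spaces. The first property also identifies $S_p^n(L_p(\cM))$ with $L_p(M_n \otimes \cM)$. Its norm is $n^{1/p}$ times the norm given by the product of the normalized trace and $\varphi$.

Apply the Banach space statement to $(\id_{M_n} \otimes \Phi_t)_{t \geq 0}$, which is modular and KMS-symmetric for this product state. The normalizing factors cancel, because $(n^{1/p})^\theta = n^{1/r}$. So the identity maps between $S_r^n(L_r^\circ(\cM))$ and $S_r^n(X)$ have norms at most $2$ and $Cr$ respectively, for every $n$. The second property completes the proof.
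\end{proof}

\begin{rmk}
Theorem \ref{Thm=Main} contains \cite[Theorem 3.15]{Cas}. For a tracial state it also gives the theorem of Junge and Mei on which that result was based, again without a dilation. The semi-norm $\sup_t \Vert \Phi_t(\vert x - \Phi_t(x) \vert^2) \Vert^{1/2}$, studied in \cite[Section 4]{Cas} and \cite{CV}, is not treated here. Our use of cut-offs depends on the commutator formula \eqref{Eqn=Commutator}.
\end{rmk}

\begin{thebibliography}{GJXZ}

\bibitem[BCLS]{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem[BDS]{BDS} C. Bennett, R. DeVore, R. Sharpley, \emph{Weak-$L^\infty$ and BMO}, Ann. of Math. 113 (1981), 601--611.

\bibitem[BL]{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[Cas]{Cas} M. Caspers, \emph{Harmonic analysis and BMO-spaces of free Araki-Woods factors}, Studia Math. 246 (2019), 71--107; arXiv:1708.09578.

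\bibitem[CV]{CV} M. Caspers, G. Vos, \emph{BMO spaces of $\sigma$-finite von Neumann algebras and Fourier-Schur multipliers on $SU_q(2)$}, arXiv:2011.10333.

\bibitem[DM]{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and potential B}, North-Holland, 1982.

\bibitem[DDP]{DDP} P. Dodds, T. Dodds, B. de Pagter, \emph{Noncommutative K\"othe duality}, Trans. Amer. Math. Soc. 339 (1993), 717--750.

\bibitem[FK]{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem[FS]{FS} C. Fefferman, E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem[GJXZ]{GJXZ} L. Gao, M. Junge, Z. Xu, H. Zhang, \emph{Noncommutative $L_p$-Poincar\'e inequalities}, arXiv:2610.25277.

\bibitem[HJX]{HJX} U. Haagerup, M. Junge, Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

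\bibitem[JN]{JN} F. John, L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem[JM]{JM} M. Junge, T. Mei, \emph{BMO spaces associated with semigroups of operators}, Math. Ann. 352 (2012), 691--743.

\bibitem[JP]{JP} M. Junge, M. Perrin, \emph{Theory of $\mathcal{H}_p$-spaces for continuous filtrations in von Neumann algebras}, Ast\'erisque 362 (2014).

\bibitem[Kos]{Kos} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. 56 (1984), 29--78.

\bibitem[Mei]{Mei} T. Mei, \emph{Tent spaces associated with semigroups of operators}, J. Funct. Anal. 255 (2008), 3356--3406.

\bibitem[Mus]{Mus} M. Musat, \emph{Interpolation between non-commutative BMO and non-commutative $L_p$-spaces}, J. Funct. Anal. 202 (2003), 195--225.

\bibitem[Pis]{Pis} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque 247 (1998).

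\bibitem[Rie]{Rie} M. Rieffel, \emph{Standard deviation is a strongly Leibniz seminorm}, New York J. Math. 20 (2014), 35--56.

\bibitem[SV]{SV} D. Stroock, S. R. S. Varadhan, \emph{A probabilistic approach to $H^p(\bR^d)$}, Trans. Amer. Math. Soc. 192 (1974), 245--260.

\bibitem[Te1]{Terp1} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, University of Copenhagen, 1981.

\bibitem[Te2]{Terp2} M. Terp, \emph{Interpolation spaces between a von Neumann algebra and its predual}, J. Operator Theory 8 (1982), 327--360.

\bibitem[Var]{Var} N. Varopoulos, \emph{Hardy-Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.

\bibitem[Wol]{Wol} T. Wolff, \emph{A note on interpolation spaces}, Lecture Notes in Math. 908, Springer, 1982, 199--204.

\end{thebibliography}

\end{document}
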